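\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\w}{{\mathbf w}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the symmetry factorization for holomorphic iterated function schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
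Borthwick and Weich proved that a finite symmetry group $G$ of a holomorphic
iterated function scheme splits the dynamical zeta function into entire factors,
one for each irreducible representation, and that each factor is an Euler product
over prime $G$-closed words. We give a short proof in which the traces are summed
over periodic points instead of words. The combinatorial part of the theorem then
reduces to the chain rule and the size of a group orbit. The argument does not
need the original hypothesis that $G$ acts freely. As an application we obtain
Euler products for the factors of the Selberg zeta function of every symmetric
$n$-funneled surface.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a convex co-compact hyperbolic surface $X=\Gamma\backslash\mathbb H$ and
its Selberg zeta function
\begin{equation}\label{eq:selberg}
 Z_X(s)=\prod_{\gamma}\prod_{k\geq0}\bigl(1-e^{-(s+k)l(\gamma)}\bigr),\qquad \re s>1.
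\end{equation}
Here $\gamma$ runs through the primitive conjugacy classes of $\Gamma$, that is,
the oriented primitive closed geodesics, and $l(\gamma)$ is the length. The
function $Z_X$ is entire, and away from the non-positive integers its zeros are
the resonances of $X$ \cite{PP01}. It is also the Fredholm determinant of the
transfer operator of a holomorphic iterated function scheme (IFS). This allows
resonances to be computed from periodic orbits \cite{JP02,Bor14}, and symmetries
greatly reduce the number of orbits needed.

Symmetry factorizations of dynamical zeta functions were developed in physics by
Cvitanovi\'c and Eckhardt \cite{CE93}. Borthwick and Weich \cite{BW16} established
them rigorously for a holomorphic IFS with a finite symmetry group $G$. Their main
theorem \cite[Theorem~4.6]{BW16}\footnote{Numbers refer to the arXiv version.}
writes the dynamical zeta function as a product of entire functions $d_V^\chi$
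and, if $G$ acts freely on the $G$-closed words, gives an Euler product for each
$d_V^\chi$. Sch\"utte and Weich \cite{SW23} adapted their approach to weighted
zeta functions. For coverings of surfaces there is the related formula of Venkov
and Zograf \cite{VZ83}, and the twisted zeta functions in it can be treated with
vector-valued transfer operators \cite{Poh15,JNS17}. That method starts from a
base system and extends it by a group. It does not apply directly here, because a
symmetry of an IFS may fix disks and transitions.

Most of the proof in \cite{BW16} concerns pairs made of a word and a group element
that closes it. One shows that the shift of such pairs commutes with $G$, that
both actions preserve primality, that the weights are invariant under both actions
and multiplicative under iteration, and finally, by an argument with greatest
common divisors, that a prime class of length $n$ has $n|G|$ elements
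\cite[Lemma~4.3, Proposition~4.4, Lemma~4.5]{BW16}.

We avoid these calculations by changing the order of summation. Let $T$ be the
inverse of the IFS. The trace formula is a sum over the solutions of $T^nu=gu$,
and we \emph{fix the point $u$ first}. The possible $n$ are then the multiples of
the period $n_u$ of $u$ modulo $G$, and for each of them the possible $g$ form one
coset of the stabilizer of $u$. The averages over these cosets are the powers of a
single matrix, so the terms belonging to $u$ add up to the logarithm of one
determinant. No decomposition of words into primes is needed. Freeness plays no
role in the proof: it only says that each coset has one element.

The ideas behind this are classical. Averaging over a coset is how the Euler
factors of Artin $L$-functions are formed at ramified points, and our computation
follows the one for varieties over finite fields \cite{Ser65}, with $T$ in place
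of the Frobenius map. Cycles of the quotient dynamics are the organizing principle
of \cite{CE93}, and orbits with a nontrivial stabilizer are the boundary orbits of
\cite{Lau91,CE93}. The analytic part, Lemma~\ref{lem:branch} and
Proposition~\ref{prop:trace}, is standard \cite{Rue76,BW16}, and we prove it for
completeness. Our contribution is to show that the Artin-type computation replaces
all of the word combinatorics and gives a stronger theorem. The proof uses no
result of \cite{BW16}.

Section~\ref{sec:IFS} fixes the setting and Section~\ref{sec:trace} derives the
trace formula. Section~\ref{sec:fac} proves the factorization for arbitrary
actions (Theorem~\ref{thm:main}) and reads off the theorem of Borthwick and Weich
(Theorem~\ref{thm:BW}). Section~\ref{sec:selberg} applies the result to symmetric
$n$-funneled surfaces.

\section{Iterated function schemes and transfer operators}\label{sec:IFS}

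\begin{Def}
A \emph{holomorphic IFS} consists of open disks $D_1,\dots,D_N\subset\C$ with
disjoint closures, a relation $i\rightsquigarrow j$ on their indices, and, for each
$i\rightsquigarrow j$, a biholomorphic map
$\phi_{i,j}:D_i\to\phi_{i,j}(D_i)\Subset D_j$. The images of these maps must be
pairwise disjoint.
\end{Def}

Write $D$ for the union of the disks and $\phi(D)$ for the union of the images.
The inverses of the $\phi_{i,j}$ form a locally biholomorphic map
\[
 T:\phi(D)\to D .
\]
Let $\cW_n$ be the set of \emph{words} $w=(w_0,\dots,w_n)$ with
$w_0\rightsquigarrow\dots\rightsquigarrow w_n$, and put
$\phi_w=\phi_{w_{n-1},w_n}\circ\dots\circ\phi_{w_0,w_1}$. These maps are the
inverse branches of $T^n$. A point $u$ in the domain of $T^n$ lies in the image of
exactly one $\phi_w$, and this word is its itinerary read backwards:
\begin{equation}\label{eq:itin}
 T^ju\in D_{w_{n-j}},\qquad 0\le j\le n .
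\end{equation}

Let $B(D)$ be the Hilbert space of square integrable holomorphic functions on $D$.
For a bounded holomorphic \emph{potential} $V:\phi(D)\to\C$, the \emph{transfer
operator} on $B(D)$ and its powers are
\[
 (\cL_Vf)(u)=\sum_{Tv=u}V(v)f(v),\qquad
 (\cL_V^nf)(u)=\sum_{T^nv=u}V_n(v)f(v),
\]
where $V_n(v)=V(v)V(Tv)\cdots V(T^{n-1}v)$. As in \cite{BW16} we set
$V_w=V_n\circ\phi_w$ for $w\in\cW_n$.

Fix $0<\theta<1$ such that every $\phi_{i,j}(D_i)$ lies in $\theta D_j$, the disk
$D_j$ shrunk about its center by the factor $\theta$.

\begin{lem}\label{lem:branch}
Let $\tau:D_i\to\theta D_j$ and $a:D_i\to\C$ be holomorphic, with $a$ bounded.
Define $K$ on $B(D)$ by $Kf=a\cdot(f\circ\tau)$ on $D_i$ and $Kf=0$ elsewhere. Then
$K$ is trace class, and $\Tr K=0$ if $i\ne j$. If $i=j$, then $\tau$ has a unique
fixed point $u$, and
\[
 |\tau'(u)|\le\theta,\qquad \Tr K=\frac{a(u)}{1-\tau'(u)} .
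\]
\end{lem}

\begin{proof}
Normalize $D_j$ to be the unit disk. The functions $e_m=\sqrt{(m+1)/\pi}\,x^m$ form
an orthonormal basis of $B(D_j)$, and $K$ vanishes on the orthogonal complement of
$B(D_j)$. Since $\|Ke_m\|\le C\sqrt{m+1}\,\theta^m\sup|a|$ is summable, $K$ is trace
class. For $i\ne j$ all diagonal entries vanish.

Let $i=j$. The Schwarz--Pick lemma for $\tau/\theta$ gives
$|\tau'|/(1-|\tau|^2)\le\theta/(1-|x|^2)$. So $\tau$ contracts the hyperbolic
metric by $\theta$ and has a unique fixed point $u$, with $|\tau'(u)|\le\theta$.
Composition with an automorphism of the disk is bounded and invertible on
$B(D_j)$, so after a conjugation we may assume $u=0$. Then
$Kx^m=a(0)\tau'(0)^mx^m+O(x^{m+1})$, and the diagonal entries $a(0)\tau'(0)^m$ have
the stated sum.
\end{proof}

In particular $\cL_V$ is trace class, and its \emph{dynamical zeta function} is
$d_V(z)=\det(1-z\cL_V)$. We use the basic properties of Fredholm determinants
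\cite{Sim05}: $\det(1-A)$ is multiplicative, invariant under similarity and
holomorphic in the trace class operator $A$, and for small $|z|$
\begin{equation}\label{eq:logdet}
 \det(1-zA)=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}{n}\Tr A^n\Bigr).
\end{equation}
By analytic continuation, \eqref{eq:logdet} holds on every open disk about $0$ on
which the series converges.

\section{The trace formula as a sum over periodic points}\label{sec:trace}

\begin{Def}
A \emph{symmetry group} of the IFS is a finite group $G$ acting holomorphically on
$D$ such that $i\rightsquigarrow j$ implies $gi\rightsquigarrow gj$ and
$g\circ\phi_{i,j}=\phi_{gi,gj}\circ g$ for all $g\in G$. Here $gi$ is defined by
$gD_i=D_{gi}$.
\end{Def}

Thus $G$ preserves $\phi(D)$ and commutes with $T$. From now on $V$ is
$G$-invariant. Each $g$ is a M\"obius map on each disk, so $U_gf=f\circ g$ is
bounded on $B(D)$, and it commutes with $\cL_V$. Let $\hat G$ be the set of
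irreducible characters, and let $\rho_\chi$ be a unitary representation with
character $\chi\in\hat G$ and dimension $d_\chi$. The isotypic projections for the
action $f\mapsto f\circ g^{-1}$ are
\[
 P_\chi=\frac{d_\chi}{|G|}\sum_{g\in G}\chi(g)U_g .
\]
They commute with $\cL_V$, sum to $1$, and satisfy $P_\chi P_{\chi'}=0$ for
$\chi\ne\chi'$. Let $\cL_V^\chi$ be the restriction of $\cL_V$ to $P_\chi B(D)$.
The \emph{symmetry-reduced zeta function} is
\[
 d_V^\chi(z)=\det(1-z\cL_V^\chi)=\det(1-zP_\chi\cL_V).
\]

Let $\Per$ be the set of periodic points of $T$. Every solution of $T^nu=gu$ with
$n\ge1$ lies in $\Per$, since then $T^{ln}u=g^lu$ for all $l\geq 1$ and $g$ has
finite order. For $u\in\Per$ and $n\geq1$ put
\[
 C_n(u)=\{g\in G:\ T^nu=gu\},\qquad
 \lambda_{n,g}(u)=\frac1{(g^{-1}T^n)'(u)}\quad\text{for }g\in C_n(u).
\]

\begin{prop}\label{prop:trace}
Let $n\geq1$ and $g\in G$. The solutions $u$ of $T^nu=gu$ correspond bijectively,
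by \eqref{eq:itin}, to the words $w\in\cW_n$ with $gw_n=w_0$. In particular there
are at most $N^n$ of them. The point $u$ is the unique fixed point of
$\phi_w\circ g$, and
\begin{equation}\label{eq:weights}
 V_w(gu)=V_n(u),\qquad (\phi_w\circ g)'(u)=\lambda_{n,g}(u),\qquad
 |\lambda_{n,g}(u)|\le\theta .
\end{equation}
Moreover,
\begin{equation}\label{eq:trace}
 \Tr(\cL_V^\chi)^n=\frac{d_\chi}{|G|}\sum_{u\in\Per}\ \sum_{g\in C_n(u)}
 \frac{\chi(g)V_n(u)}{1-\lambda_{n,g}(u)} .
\end{equation}
\end{prop}

\begin{proof}
The inverse branches of $g^{-1}T^n$ are the maps
$\tau=\phi_w\circ g:D_{g^{-1}w_0}\to\theta D_{w_n}$ with $w\in\cW_n$. A point solves
$T^nu=gu$ exactly when it is fixed by the branch whose image contains it. By
Lemma~\ref{lem:branch}, a branch has one fixed point if $gw_n=w_0$, and otherwise
it has none. This gives the bijection and \eqref{eq:weights}. The operator
$U_g\cL_V^n$ is the sum over all branches of the operators $K$ of the lemma, with
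$a=V_n\circ\tau$. Adding their traces and using
$\Tr(\cL_V^\chi)^n=\Tr(P_\chi\cL_V^n)$ gives \eqref{eq:trace}.
\end{proof}

\section{Factorization and Euler product}\label{sec:fac}

The map $T$ permutes $\Per$ and commutes with $G$, so $G\times\Z$ acts on $\Per$.
Write $[u]$ for the orbit of $u$ under this action and $G_u$ for its stabilizer in
$G$. Let $n_u$ be the length of the cycle through $Gu$ of the permutation that $T$
induces on $G\backslash\Per$. Then $C_n(u)$ is empty unless $n_u\mid n$, in which
case it is a left coset of $G_u$. The class $[u]$ consists of the $n_u$ orbits of
$G$ in this cycle, and these all have the same size, so
\begin{equation}\label{eq:count}
 \#[u]=n_u\,|G|/|G_u| .
\end{equation}
For $k\ge0$ and $n_u\mid n$ define the matrix
\begin{equation}\label{eq:M}
 M^\chi_{k,n}(u)=\frac{V_n(u)}{|G_u|}\sum_{g\in C_n(u)}\lambda_{n,g}(u)^k\rho_\chi(g),
\end{equation}
and put $M_k^\chi(u)=M^\chi_{k,n_u}(u)$.

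\begin{lem}\label{lem:M}
Up to similarity, $M^\chi_{k,n}(u)$ depends only on $[u]$. Furthermore
$M^\chi_{k,ln_u}(u)=M^\chi_k(u)^l$ for all $l\geq1$.
\end{lem}

\begin{proof}
Since $V$ is $G$-invariant, $V_n(u)$ is the product of $V$ over the cycle of $Gu$,
raised to the power $n/n_u$. So the factor $V_n(u)$ depends only on $[u]$ and is
multiplicative in $n$.

We have $C_n(Tu)=C_n(u)$ and $C_n(hu)=hC_n(u)h^{-1}$ for $h\in G$. The
corresponding germs $g^{-1}T^n$ are conjugate by $T$ and by $h$ respectively, so
they have the same derivative at their fixed points. Hence \eqref{eq:M} is
unchanged under $u\mapsto Tu$ and is conjugated by $\rho_\chi(h)$ under
$u\mapsto hu$.

Now let $m,n$ be multiples of $n_u$, and let $g\in C_m(u)$, $h\in C_n(u)$. Near $u$,
\[
 (gh)^{-1}T^{m+n}=(h^{-1}T^n)\circ(g^{-1}T^m).
\]
So $gh\in C_{m+n}(u)$, and $\lambda_{m+n,gh}(u)=\lambda_{m,g}(u)\lambda_{n,h}(u)$ by
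the chain rule. For each of the $|G_u|$ choices of $g$, the map $h\mapsto gh$ is a
bijection between the cosets $C_n(u)$ and $C_{m+n}(u)$. Therefore
$M^\chi_{k,m}(u)M^\chi_{k,n}(u)=M^\chi_{k,m+n}(u)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be any symmetry group of a holomorphic IFS, and let $V$ be a bounded,
holomorphic, $G$-invariant potential. Then the functions $d_V^\chi$ are entire and
\begin{equation}\label{eq:fac}
 d_V(z)=\prod_{\chi\in\hat G}d_V^\chi(z).
\end{equation}
Put $b=\sup_{\Per}|V|$. For $|z|Nb<1$ there is an absolutely convergent product
\begin{equation}\label{eq:euler}
 d_V^\chi(z)=\prod_{k\ge0}\ \prod_{[u]}\det\bigl(1-z^{n_u}M_k^\chi(u)\bigr)^{d_\chi},
\end{equation}
where $[u]$ runs over the orbits of $G\times\Z$ in $\Per$.
\end{thm}

\begin{proof}
Fredholm determinants are entire in $z$, and \eqref{eq:fac} is the determinant of
the identity $1-z\cL_V=\prod_\chi(1-zP_\chi\cL_V)$.

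Expand $1/(1-\lambda)=\sum_k\lambda^k$ in \eqref{eq:trace}. By \eqref{eq:count} and
Lemma~\ref{lem:M},
\[
 \Tr(\cL_V^\chi)^n
 =d_\chi\sum_{k\ge0}\ \sum_{u:\,n_u\mid n}\frac{|G_u|}{|G|}\Tr M^\chi_{k,n}(u)
 =d_\chi\sum_{k\ge0}\ \sum_{[u]:\,n_u\mid n}n_u\Tr\bigl(M^\chi_k(u)^{n/n_u}\bigr).
\]
By Proposition~\ref{prop:trace}, the absolute values of these terms add up to at
most $d_\chi^2(Nb)^n/(1-\theta)$. For $|z|Nb<1$ we may therefore sum in any order,
and writing $n=ln_u$ gives
\[
 \sum_{n\ge1}\frac{z^n}{n}\Tr(\cL_V^\chi)^n
 =d_\chi\sum_{k\ge0}\sum_{[u]}\sum_{l\ge1}\frac1l
   \Tr\Bigl[\bigl(z^{n_u}M_k^\chi(u)\bigr)^l\Bigr].
\]
Now apply \eqref{eq:logdet} to $\cL_V^\chi$ on the left and to each of the matrices
on the right, whose norms are at most $(|z|b)^{n_u}<1$.
\end{proof}

It remains to state the result in the notation of \cite{BW16}. Let $\cW^G$ be the
set of pairs $\w=(w,g)$ with $w\in\cW_n$ for some $n\geq1$ and $gw_n=w_0$. Write
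$n_\w=n$ and $g_\w=g$, and let $u_\w$ be the fixed point of $\phi_w\circ g$. The
action of $h\in G$, the shift and the $l$-fold iteration are
\begin{align*}
 h\w&=(hw,\ hgh^{-1}),\\
 \sigma\w&=\bigl((gw_{n-1},w_0,\dots,w_{n-1}),\ g\bigr),\\
 \w^l&=\bigl(g^{l-1}w*\dots*gw*w,\ g^l\bigr),
\end{align*}
where $*$ joins two words at their common symbol. A pair is \emph{prime} if it is
not an $l$-fold iteration with $l\ge2$. The set of classes of prime pairs under $G$
and $\sigma$ is denoted by $[\cW^G_{\mathrm{prime}}]$.

\begin{thm}[Borthwick--Weich]\label{thm:BW}
In the setting of Theorem~\ref{thm:main}, suppose that $G$ acts freely on $\cW^G$.
Then the entire factors in \eqref{eq:fac} are given for small $|z|$ by
\[
 d_V^\chi(z)=\prod_{k\ge0}\ \prod_{[\w]\in[\cW^G_{\mathrm{prime}}]}
 \det\Bigl(1-z^{n_\w}V_w(g_\w u_\w)\bigl[(\phi_w\circ g_\w)'(u_\w)\bigr]^k
 \rho_\chi(g_\w)\Bigr)^{d_\chi}.
\]
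\end{thm}

\begin{proof}
By Proposition~\ref{prop:trace}, $\w\mapsto(u_\w,n_\w,g_\w)$ identifies $\cW^G$
with the set of triples $(u,n,g)$ such that $g\in C_n(u)$. Since
$T^{n+j}u=gT^ju$, the itinerary \eqref{eq:itin} shows that $h\w$, $\sigma\w$ and
$\w^l$ correspond to
\[
 (hu,n,hgh^{-1}),\qquad (Tu,n,g),\qquad (u,ln,g^l).
\]
If $u$ has period $m$, then $G_u$ fixes the triple $(u,m,\mathrm{id})$, so $G_u$ is
trivial. Hence $C_{n_u}(u)$ has a single element $g_u$, and the triples over $u$
are the iterates $(u,ln_u,g_u^l)$. Exactly one of them is prime, namely the one with
$l=1$. Thus the classes of prime pairs are the classes $[u]$. The sum defining
$M_k^\chi(u)$ has one term, and by \eqref{eq:weights} the product \eqref{eq:euler}
is the stated one.
\end{proof}

\begin{rem}
The IFS in \cite{BW16} is also assumed to be eventually contracting, which we have
not needed. Their formula for general actions \cite[Theorem~4.1]{BW16} is
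\eqref{eq:trace} inserted into \eqref{eq:logdet}.

If $g_\w$ has order $m$, then $\w^m$ is a closed word whose weight and multiplier
are the $m$-th powers of $V_w(g_\w u_\w)$ and $(\phi_w\circ g_\w)'(u_\w)$. When these
two numbers are positive, they can be recovered as positive $m$-th roots, which
gives the form of the product in \cite[Corollary~4.8]{BW16}. In general a root of
unity must be kept.
\end{rem}

\begin{exmpl}
Take the unit disk, the single map $x\mapsto x/2$, the potential $V=1$ and
$G=\{\pm1\}$. The only periodic point is $0$, and all of $G$ fixes it. We get
$M_k^\chi(0)=2^{-k}\bigl(1+(-1)^k\chi(-1)\bigr)/2$. So \eqref{eq:euler} distributes
the eigenvalues $2^{-k}$ of the monomials $x^k$ between the two factors according
to the parity of $k$.
\end{exmpl}

\section{Selberg zeta functions of symmetric surfaces}\label{sec:selberg}

We use the flow-adapted IFS of \cite[Section~5.1]{BW16}, but place it on the unit
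circle $S^1$. The natural potential is then invariant without any averaging.

Fix $n_f\ge3$ and $0<\psi<2\pi/n_f$, and put $\omega=e^{2\pi i/n_f}$. For
$j\in\Z/n_f\Z$ let $\Delta_j$ be the open disk orthogonal to $S^1$ that cuts out the
arc of length $\psi$ centered at $\omega^j$. The closures of these disks are
disjoint and avoid $0$. Let $R_j$ be the inversion in $\partial\Delta_j$ followed by
the inversion in $S^1$. This M\"obius involution exchanges the inside and outside
of $\Delta_j$ and reverses the orientation of $S^1$. The $R_j$ generate a free
product of groups of order two. Let $\Gamma$ be its subgroup of words of even
length. The \emph{symmetric $n_f$-funneled surface} is $X=\Gamma\backslash\mathbb D$,
the double of $\mathbb D\setminus\bigcup_j\Delta_j$, where $\mathbb D$ is the
Poincar\'e disk.

The IFS has the disks $\Delta_j\times\{\epsilon\}$ with $\epsilon=\pm$, where one
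copy is translated to make them disjoint in $\C$. Its transitions are
$(i,\epsilon)\rightsquigarrow(j,-\epsilon)$ for $i\ne j$, with maps $R_j$. The three
maps
\[
 u\mapsto\omega u,\qquad u\mapsto1/u,\qquad \epsilon\mapsto-\epsilon
\]
generate a symmetry group $G$, the product of $\Z_2$ with the dihedral group of
order $2n_f$. Let $\kappa$ be the one-dimensional character of $G$ with values
$1,-1,-1$ on these generators.

On the disk $R_j(\Delta_i)$, the function $-uR_j'(u)/R_j(u)$ is holomorphic and
zero-free up to the boundary, and on $S^1$ it equals $|R_j'(u)|$. It therefore has
a bounded holomorphic logarithm that is real on $S^1$. These logarithms define a
function $\beta$ on $\phi(D)$, and we put $V_s=e^{-s\beta}$. As $G$ acts
isometrically on $S^1$ and commutes with $T$, the function $\beta$ is $G$-invariant
on $S^1$, hence everywhere. All periodic points lie on $S^1$, since the contractions
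$\phi_w$ preserve it. For $u\in\Per$ let $\ell_u=\log|(T^{n_u})'(u)|$.

\begin{cor}
The functions $Z_X^\chi(s)=d^\chi_{V_s}(1)$ are entire, and
$Z_X=\prod_{\chi\in\hat G}Z_X^\chi$. For large $\re s$,
\begin{equation}\label{eq:selbergchi}
 Z_X^\chi(s)=\prod_{k\ge0}\prod_{[u]}\det\Bigl(1-\frac{e^{-(s+k)\ell_u}}{|G_u|}
 \sum_{g\in C_{n_u}(u)}\kappa(g)^k\rho_\chi(g)\Bigr)^{d_\chi}.
\end{equation}
\end{cor}

\begin{proof}
The estimate in Lemma~\ref{lem:branch} bounds the trace norm of $\cL_V$ by a
multiple of $\sup|V|$. So $s\mapsto\cL_{V_s}$ is entire in trace norm, and
$Z_X^\chi$ is entire. On $S^1\cap\Delta_j$ we have $|R_j'|>1$, so $\beta$ has a
positive lower bound on $\Per$. Hence \eqref{eq:euler} applies at $z=1$ for large
$\re s$. Each application of $T$ reverses the orientation of $S^1$ and changes
$\epsilon$. It follows that $\lambda_{n_u,g}(u)=\kappa(g)e^{-\ell_u}$. Together with
$(V_s)_{n_u}(u)=e^{-s\ell_u}$, this proves \eqref{eq:selbergchi}.

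By \eqref{eq:fac} it remains to show that $d_{V_s}(1)=Z_X(s)$. The group $\Gamma$ is
the fundamental group of the graph with two vertices $\pm$ joined by $n_f$ edges:
the loop at $+$ along the edges $j_1,\dots,j_{2m}$ represents
$\gamma=R_{j_1}\cdots R_{j_{2m}}$. As for any graph, the primitive conjugacy classes
correspond to the primitive closed paths without backtracking, up to cyclic
rotation. Regard $(j,\epsilon)$ as the edge $j$ leaving the vertex $\epsilon$. By
Proposition~\ref{prop:trace} with $g=\mathrm{id}$, these paths are exactly the
itineraries of the cycles of $T$. Near the periodic point $u$ with itinerary
$(j_1,+),\dots,(j_{2m},-)$ we have $T^{2m}=\gamma^{-1}$. So $u$ is the attracting
fixed point of $\gamma$, and $(T^{2m})'(u)=e^{l(\gamma)}$. Consequently
\eqref{eq:euler} for the trivial group, at $z=1$, is the product \eqref{eq:selberg}.
\end{proof}

\begin{rem}
An element of $G$ that fixes a periodic point fixes $\epsilon$ and two different
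indices $j$. For odd $n_f$ it must be the identity, so every sum in
\eqref{eq:selbergchi} has a single term. For even $n_f$, the symmetry $u\mapsto1/u$
fixes the closed word $\bigl((0,+),(n_f/2,-),(0,+)\bigr)$. The hypothesis of
Theorem~\ref{thm:BW} then fails, and it is Theorem~\ref{thm:main} that supplies the
Euler product.
\end{rem}

\begin{thebibliography}{BW16}

\bibitem[Bor14]{Bor14}
D.~Borthwick.
\newblock Distribution of resonances for hyperbolic surfaces.
\newblock {\em Experimental Mathematics}, 23:25--45, 2014.

\bibitem[BW16]{BW16}
D.~Borthwick and T.~Weich.
\newblock Symmetry reduction of holomorphic iterated function schemes and
factorization of Selberg zeta functions.
\newblock {\em J. Spectr. Theory}, 6(2):267--329, 2016. arXiv:1407.6134.

\bibitem[CE93]{CE93}
P.~Cvitanovi\'c and B.~Eckhardt.
\newblock Symmetry decomposition of chaotic dynamics.
\newblock {\em Nonlinearity}, 6(2):277, 1993.

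\bibitem[JNS17]{JNS17}
D.~Jakobson, F.~Naud, and L.~Soares.
\newblock Large covers and sharp resonances of hyperbolic surfaces.
\newblock arXiv:1710.05666, 2017.

\bibitem[JP02]{JP02}
O.~Jenkinson and M.~Pollicott.
\newblock Calculating Hausdorff dimension of Julia sets and Kleinian limit sets.
\newblock {\em Amer. J. Math.}, 124(3):495--545, 2002.

\bibitem[Lau91]{Lau91}
B.~Lauritzen.
\newblock Discrete symmetries and the periodic-orbit expansions.
\newblock {\em Phys. Rev. A}, 43:603--606, 1991.

\bibitem[PP01]{PP01}
S.~J. Patterson and P.~A. Perry.
\newblock The divisor of Selberg's zeta function for Kleinian groups.
\newblock {\em Duke Math. J.}, 106(2):321--390, 2001.

\bibitem[Poh15]{Poh15}
A.~D. Pohl.
\newblock Symbolic dynamics, automorphic functions, and Selberg zeta functions with
unitary representations.
\newblock arXiv:1503.00525, 2015.

\bibitem[Rue76]{Rue76}
D.~Ruelle.
\newblock Zeta-functions for expanding maps and Anosov flows.
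\newblock {\em Invent. Math.}, 34(3):231--242, 1976.

\bibitem[SW23]{SW23}
P.~Sch\"utte and T.~Weich.
\newblock Invariant Ruelle distributions on convex-cocompact hyperbolic surfaces --
a numerical algorithm via weighted zeta functions.
\newblock arXiv:2308.13463, 2023.

\bibitem[Ser65]{Ser65}
J.-P. Serre.
\newblock Zeta and $L$ functions.
\newblock In {\em Arithmetical Algebraic Geometry}, pages 82--92. Harper \& Row, 1965.

\bibitem[Sim05]{Sim05}
B.~Simon.
\newblock {\em Trace Ideals and Their Applications}.
\newblock Second edition, American Mathematical Society, 2005.

\bibitem[VZ83]{VZ83}
A.~B. Venkov and P.~G. Zograf.
\newblock On analogues of the Artin factorization formulas in the spectral theory
of automorphic functions connected with induced representations of Fuchsian groups.
\newblock {\em Math. USSR Izv.}, 21:435--443, 1983.

\end{thebibliography}
\end{document}
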